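\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true, linkcolor=red, citecolor=red, urlcolor=blue]{hyperref}
\usepackage[top=1.25in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Wolff's Theorem in the Disk by Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p\neq 2<\infty$. Akman, Lewis, and Vogel proved that for every large integer $N$ there is a $p$-harmonic function in the unit disk, $2\pi/N$ periodic in the angular variable, which violates the mean value property by an amount independent of $N$. They deduced that Fatou's theorem fails in the disk and that the circle is a finite union of sets of $p$-harmonic measure zero. We give short proofs of all three theorems, based on the comparison principle. For every $p\neq 2$ the boundary values of the periodic example are given by an elementary formula. No linearized equation, conjugate function, boundary Harnack inequality, or stopping time is used.
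\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec1}
We identify $\R^2$ with the complex plane and write $z=x+iy=re^{i\theta}$. The open disk of center $z_0$ and radius $\rho$ is $B(z_0,\rho)$, the unit disk is $D=B(0,1)$, and $\R^2_+=\{y>0\}$. Fix $p$ with $1<p\neq 2<\infty$. A function is $p$-harmonic if it is a continuous weak solution of
\begin{equation}
\label{1.1}
\mathcal{L}_p u:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0 .
\end{equation}
Bounded harmonic functions have boundary limits almost everywhere. Wolff \cite{W}, for $p>2$, and Lewis \cite{L}, for $p<2$, showed that this is false for \eqref{1.1}.

\begin{theorem}[\cite{W,L}]
\label{thm1.1}
Some bounded $p$-harmonic function in $\R^2_+$ has a vertical limit at almost no point of $\R$. Some bounded positive $p$-harmonic function in $\R^2_+$ has vertical limit $0$ at almost every point of $\R$.
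\end{theorem}

Their examples are assembled from dilates of a single periodic solution whose limit as $y\to\infty$ differs from its mean on $\R$. In the disk such dilations are not available, and one needs a separate solution for each frequency, with uniform bounds. These are supplied by the main theorem of Akman, Lewis, and Vogel in \cite{ALV1}.

\begin{mytheorem}
\label{thmA}
Let $1<p\neq 2<\infty$. There are $N_0$ and $c_1\geq 1$, depending only on $p$, such that for each integer $N\geq N_0$ some $V\in C(\bar D)$, $p$-harmonic in $D$, satisfies
\begin{align*}
&(a)\quad |V|\leq c_1 \ \text{ and } \ V(e^{2\pi i/N}z)=V(z) \ \text{ in } \bar D,\\
&(b)\quad \int_D|\nabla V|^p\,dxdy\leq c_1N^{p-1},\\
&(c)\quad V(0)=0 \ \text{ and } \ \int_{-\pi}^{\pi}V(e^{i\theta})\,d\theta\geq 1/c_1,\\
&(d)\quad V|_{\partial D} \text{ has Lipschitz norm at most } c_1N .
\end{align*}
\end{mytheorem}

Two consequences are drawn in \cite{ALV1}. The first is the disk version of Theorem \ref{thm1.1}, which we prove in the following slightly sharper form.

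\begin{mytheorem}
\label{thmB}
Let $1<p\neq 2<\infty$. There are $p$-harmonic functions $u$ and $v$ in $D$, with $0\leq u\leq 1$ and $0<v\leq 1$, such that for almost every $\theta$
\[
\liminf_{r\to1}u(re^{i\theta})=0,\qquad \limsup_{r\to1}u(re^{i\theta})=1,\qquad \lim_{z\to e^{i\theta}}v(z)=0 .
\]
\end{mytheorem}

The second concerns the $p$-harmonic measure $\omega_p(0,E)$ of a set $E\subset\partial D$. This is the infimum of $\psi(0)$ over all $p$-superharmonic $\psi\geq0$ in $D$ whose lower limit at each point of $E$ is at least $1$. In $\R^2_+$ the corresponding result is due to Llorente, Manfredi, and Wu \cite{LMW}.

\begin{mytheorem}
\label{thmC}
Let $1<p\neq 2<\infty$. The circle $\partial D$ is the union of finitely many sets $E_1,\dots,E_\kappa$, each of full Lebesgue measure, such that
\[
\omega_p(0,E_k)=0\quad\text{and}\quad\omega_p(0,\partial D\setminus E_k)=1\qquad\text{for }1\leq k\leq\kappa .
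\]
\end{mytheorem}

There are two proofs of Theorem \ref{thmA} in \cite{ALV1}. The first, for $p>2$ only, takes a periodic row of narrow bumps as boundary data. It estimates the solution by means of the exact homogeneous singular solution in $\R^2_+$ and the boundary Harnack inequality. The sequel \cite{ALV2} carries this method to half-spaces, again for $p>2$, and to complements of lower dimensional planes. The second proof covers all $p\neq2$ but gives no explicit example. Following Varpanen \cite{V}, it transfers Wolff's solutions of a linearized equation to the disk and perturbs, and it reaches $p<2$ through conjugate functions as in \cite{L}. Theorems \ref{thmB} and \ref{thmC} then require Wolff's localization lemma \cite[Lemma 1.6]{W}, his gap series with stopping times, and the geometric construction of \cite{LMW}.

Our proof keeps the narrow bumps of \cite{ALV1} and simplifies the rest in three ways.
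\begin{enumerate}
\item The bump is chosen to be the trace of an explicit barrier. The solution can then be compared with the barrier directly, and no boundary estimates are needed.
\item Bumps also work for $p<2$. The missing upper bound, asked for in the remark after Lemma 3.1 of \cite{ALV1}, follows from one more comparison, in a half annulus.
\item The same comparisons apply when the bumps have a variable amplitude and are added to arbitrary continuous data. This replaces the localization lemma, and one product construction then gives both Theorem \ref{thmB} and Theorem \ref{thmC}.
\end{enumerate}

Several ingredients are borrowed. The barrier $y|z|^{-1-\la}$, and the device of moving its pole out of a convex domain, were used by Llorente, Manfredi, Troy, and Wu \cite{LMTW} to estimate the $p$-harmonic measure of one boundary ball. This barrier also enters \cite{ALV2}. Blowing up at a boundary point is standard in the homogenization of oscillating Dirichlet data; see \cite{BM}. Adding ever faster oscillations one at a time is Wolff's scheme, and the products and the covering argument in section \ref{sec4} come from \cite{LMW}. We control the running maximum of these products by a functional of Az\'ema--Yor type \cite{AY}, as in the pathwise proofs of Doob's inequalities \cite{ABPST}. What we need of all this is proved below. The only results on $p$-harmonic functions that we quote are the textbook facts at the beginning of section \ref{sec2}.

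Section \ref{sec2} also contains the two barriers. Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in sections \ref{sec3}, \ref{sec4}, and \ref{sec5}, and section \ref{sec6} contains two remarks.

\section{Basic facts and barriers for $p$-harmonic functions}
\label{sec2}
We use the terms $p$-superharmonic and $p$-subharmonic as in \cite[Chapter 7]{HKM}. Lower semicontinuous weak supersolutions of \eqref{1.1} are $p$-superharmonic. In particular a smooth $u$ with $\nabla u\neq0$ is $p$-superharmonic if $\mathcal{L}_pu\leq0$, and $p$-subharmonic if $\mathcal{L}_pu\geq0$. Both classes are preserved by similarities of the plane and by $u\mapsto au+b$ with constants $a\geq0$ and $b$, and they are exchanged by $u\mapsto-u$. The following facts are in \cite[Chapters 3, 5--7, and 9]{HKM}; part $(a)$ is Theorem 7.6 there.

\begin{lemma}
\label{lem2.1}
Let $\Omega\subset\R^2$ be bounded and open.
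\begin{itemize}
\item[$(a)$] (Comparison.) Let $u$ be $p$-subharmonic and $v$ be $p$-superharmonic in $\Omega$. If $\limsup u\leq\liminf v$ at every point of $\partial\Omega$, the two sides not being both $+\infty$ or both $-\infty$, then $u\leq v$ in $\Omega$.
\item[$(b)$] If $\Omega$ is a disk or a half annulus, each $h\in C(\partial\Omega)$ has a unique continuous extension to $\bar\Omega$ that is $p$-harmonic in $\Omega$. If $F$ is a Lipschitz extension of $h$ to $\bar\Omega$, the $p$-harmonic extension $u$ satisfies $\int_\Omega|\nabla u|^p\leq\int_\Omega|\nabla F|^p$.
\item[$(c)$] If $\Omega$ is connected, a nonconstant $p$-harmonic function in $\Omega$ attains neither its supremum nor its infimum.
\item[$(d)$] A locally uniform limit of $p$-harmonic functions is $p$-harmonic. If $\Omega$ is connected, so is the limit of a monotone sequence, provided it is finite at one point.
\end{itemize}
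\end{lemma}

We write $H[h]$ for the $p$-harmonic extension of $h\in C(\partial D)$ to $\bar D$. Thus $H$ preserves order, and $H[ah+b]=aH[h]+b$ for real constants $a,b$. If $\phi$ is a $2\pi$ periodic function on $\R$ and $N$ is a positive integer, we put $\phi_N(e^{i\theta})=\phi(N\theta)$.

The first barrier is a special case of \cite[section 3]{LMTW}.

\begin{lemma}
\label{lem2.2}
Let $K(z)=y|z|^{-1-\la}$ in $\R^2_+$. If $p>2$, then $K$ is $p$-subharmonic for some $\la\in(0,1)$. If $p<2$, then $K$ is $p$-superharmonic for some $\la>1$.
\end{lemma}

\begin{proof}
Let $\la>0$. Since $K=r^{-\la}\sin\theta$, we have
\begin{align*}
Q:=|\nabla K|^2&=r^{-2\la-2}(\cos^2\theta+\la^2\sin^2\theta)>0,\\
\Delta K&=(\la^2-1)\,r^{-\la-2}\sin\theta,\\
\tfrac12\langle\nabla K,\nabla Q\rangle&=(\la+1)\,r^{-3\la-4}\sin\theta\,\big[(2\la-1)\cos^2\theta+\la^3\sin^2\theta\big].
\end{align*}
Hence $\mathcal{L}_pK=Q^{(p-4)/2}\big(Q\Delta K+\frac{p-2}{2}\langle\nabla K,\nabla Q\rangle\big)$ has the sign of
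\[
\big[(2p-3)\la-(p-1)\big]\cos^2\theta+\la^2\big[(p-1)\la-1\big]\sin^2\theta .
\]
Both brackets equal $p-2$ at $\la=1$. So $\mathcal{L}_pK$ has the sign of $p-2$ throughout $\R^2_+$ for all $\la$ near $1$.
\end{proof}

We fix such a $\la=\la(p)$ from now on. The second barrier is needed only for $p<2$.

\begin{lemma}
\label{lem2.3}
Let $A=\{w\in\R^2_+:1<|w|<3\}$. There are $\sigma=\sigma(p)\in(0,1)$ and a nonnegative $W\in C(\bar A)$, $p$-harmonic in $A$, such that $W=1$ where $|w|=1$ or $|w|=3$, and $W\leq\sigma$ where $|w|=2$.
\end{lemma}

\begin{proof}
Let $W$ have boundary values $(|w|-2)^2$. Then $0\leq W\leq1$ and $W(\pm2)=0$, and $W<1$ in $A$ by Lemma \ref{lem2.1} $(c)$. So $W<1$ on the compact arc $\bar A\cap\{|w|=2\}$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
\label{sec3}
The next lemma gives an oscillation of positive mean which, at high frequency, does not raise the solution inside the disk. Theorem \ref{thmA} needs only the case $f=1$, $g=0$. The general case has the same proof and is used in section \ref{sec4}.

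\begin{lemma}
\label{lem3.1}
There is a $2\pi$ periodic Lipschitz function $\phi$ on $\R$, depending only on $p$, such that $\int_{-\pi}^{\pi}\phi\,dx>0$ and, for all $f,g\in C(\partial D)$ with $f\geq0$,
\begin{equation}
\label{3.1}
\limsup_{N\to\infty}\ \max_{|z|\leq1-1/N}\big(H[g+f\phi_N](z)-H[g](z)\big)\leq0 .
\end{equation}
\end{lemma}

\subsection{The bump and the change of scale}
For $0<t\leq1$ let $K_t(w)=K(w+it)$. This function is smooth on the closed upper half-plane, and there
\begin{equation}
\label{3.2}
0<K_t(w)\leq|w|^{-\la}.
\end{equation}
Let $b_t$ be the $2\pi$ periodic function with
\[
b_t(x)=K_t(x)=t\,(x^2+t^2)^{-(1+\la)/2}\qquad\text{for }|x|\leq\pi .
\]
Since $K_t(x)$ is a decreasing function of $|x|$, the function $b_t$ is Lipschitz and $b_t\geq K_t$ on $\R$. As $t\to0$,
\begin{equation}
\label{3.3}
\int_{-\pi}^{\pi}b_t\,dx=t^{1-\la}\int_{-\pi/t}^{\pi/t}\frac{ds}{(1+s^2)^{(1+\la)/2}}\ \longrightarrow\
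\begin{cases}0&\text{if }p>2,\\ \infty&\text{if }p<2.\end{cases}
\end{equation}
We shall take $\phi$ to be a positive constant minus $b_t$ if $p>2$, and $b_t$ minus a constant if $p<2$. The constants will not depend on $t$, so by \eqref{3.3} we can fix $t=t(p)$ for which $\phi$ has positive mean.

Suppose that $\phi$, $f$, $g$, and a radius $R$ have been fixed, and put $u=H[g+f\phi_N]$. Given an $N$th root of unity $\zeta$, we use the variable $w$ defined by
\[
z=\zeta(1+iw/N),\qquad\text{and set}\qquad U(w)=u(z)-g(\zeta),\quad a=f(\zeta)\geq0 .
\]
Then $|z-\zeta|=|w|/N$, the disk $D$ corresponds to $D_N=B(iN,N)\subset\R^2_+$, and $U$ is $p$-harmonic in $D_N$. For bounded $x,y$, the point $z=\zeta(1-y/N)e^{ix/N}$ corresponds to $w=x+iy+O(1/N)$. Also $\phi_N(\zeta e^{ix/N})=\phi(x)$.

Below, $o(1)$ stands for a quantity bounded in absolute value by a number that is independent of $\zeta$ and $w$ and tends to $0$ as $N\to\infty$. When we apply comparison, we replace it by that number. By uniform continuity,
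\begin{equation}
\label{3.4}
U(w)=a\,\phi(\operatorname{Re}w)+o(1),\quad K_t(w)=K_t(\operatorname{Re}w)+o(1)\qquad(w\in\partial D_N,\ |w|\leq R),
\end{equation}
and, for each fixed $h\in C(\partial D)$,
\begin{equation}
\label{3.5}
H[h](z)=h(\zeta)+o(1)\qquad(w\in\bar D_N,\ |w|\leq R).
\end{equation}

\subsection{Proof of Lemma \ref{lem3.1} when $2<p<\infty$}
Let $2\tau>0$ be the minimum of $K$ on the rectangle $[-\pi,\pi]\times[1,2]$, and choose $R\geq4$ with $R^{-\la}\leq\tau$. Put
\[
\phi=\tau-b_t,
\]
with $t$ fixed so that $\phi$ has positive mean. We claim that for every $\zeta$,
\begin{equation}
\label{3.6}
U\leq a(2\tau-K_t)+o(1)\qquad\text{in }D_N\cap B(0,R).
\end{equation}
The right side is $p$-superharmonic by Lemma \ref{lem2.2}, so it is enough to check the boundary. On $\partial D_N$, \eqref{3.6} follows from \eqref{3.4} and $b_t\geq K_t$. On $|w|=R$ we have $K_t\leq\tau$ by \eqref{3.2}, while $u\leq H[g+\tau f]$ and \eqref{3.5} give $U\leq a\tau+o(1)$. This proves \eqref{3.6}.

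Any $z$ with $|z|=1-1/N$ can be written as $\zeta(1-1/N)e^{ix/N}$ with $\zeta^N=1$ and $|x|\leq\pi$. Then $w=x+i+o(1)$, so $|w|<R$ for large $N$ and $K_t(w)\geq2\tau-o(1)$. By \eqref{3.6} and \eqref{3.5},
\[
u(z)\leq g(\zeta)+o(1)=H[g](z)+o(1).
\]
Comparison in $B(0,1-1/N)$ gives \eqref{3.1}.\qed

\subsection{Proof of Lemma \ref{lem3.1} when $1<p<2$}
Let $W$ and $\sigma$ be as in Lemma \ref{lem2.3}, and take $R=3$ and $\tau=1/(1-\sigma)$. Put
\[
\phi=b_t-1-\tau,
\]
with $t$ fixed so that $\phi$ has positive mean. For $N\geq2$ let
\[
X=\bar D\setminus\bigcup_{\zeta^N=1}B(\zeta,1/N)\qquad\text{and}\qquad M=\max_X\,(u-H[g]).
\]
Since $X$ contains $\{|z|\leq1-1/N\}$, it suffices to prove $M\leq o(1)$. We may assume $M>0$.

A point of $X\cap\partial D$ has the form $\zeta e^{ix/N}$ with $\zeta^N=1$ and $1\leq|x|\leq\pi$. So \eqref{3.2} gives
\begin{equation}
\label{3.7}
u\leq g-\tau f\leq g\qquad\text{on }X\cap\partial D .
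\end{equation}
By comparison, $M$ is attained on $\partial X$. By \eqref{3.7} it is attained at a point $z_0$ with $|z_0-\zeta|=1/N$ for some $N$th root of unity $\zeta$. We change scale at this $\zeta$. By \eqref{3.5}, $z_0$ corresponds to a point $w_0\in\bar D_N$ with
\begin{equation}
\label{3.8}
|w_0|=1\qquad\text{and}\qquad U(w_0)=M+o(1).
\end{equation}

Distinct $N$th roots of unity are at least $2\sin(\pi/N)\geq4/N$ apart. Hence $\bar D_N\cap\bar A$ corresponds to a subset of $X$, and $U\leq M+o(1)$ there. On $\partial D_N\cap\bar A$ we have $U\leq-a\tau+o(1)$ by \eqref{3.7}. Therefore
\[
U\leq-a\tau+(M+a\tau)W+o(1)
\]
on the boundary of $D_N\cap A$, and so in its closure. Since $(1-\sigma)\tau=1$, it follows that
\begin{equation}
\label{3.9}
U\leq\sigma M-a+o(1)\qquad\text{on }\bar D_N\cap\{|w|=2\}.
\end{equation}
Next we claim that
\begin{equation}
\label{3.10}
U\leq\sigma M+a(K_t-1)+o(1)\qquad\text{in }\bar D_N\cap\{|w|\leq2\}.
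\end{equation}
On $|w|=2$ this follows from \eqref{3.9} and $K_t>0$. On $\partial D_N$ it follows from \eqref{3.4}, because $M>0$ and $\phi\leq K_t-1$ on $[-2,2]$. The right side is $p$-superharmonic by Lemma \ref{lem2.2}, so comparison proves \eqref{3.10}.

Finally $K_t(w_0)\leq1$ by \eqref{3.2}. Thus \eqref{3.8} and \eqref{3.10} give $M\leq\sigma M+o(1)$. As $\sigma<1$, we get $M\leq o(1)$.\qed

\subsection{Conclusion of the proof of Theorem \ref{thmA}}
Let $\phi$ be as in Lemma \ref{lem3.1}, let $m=\int_{-\pi}^{\pi}\phi\,dx>0$, and set
\[
V=H[\phi_N]-H[\phi_N](0).
\]
Then $|V|\leq2\max|\phi|$, and $V$ is invariant under rotation by $2\pi/N$ because the Dirichlet problem has a unique solution. This is $(a)$, and $(d)$ holds since $\phi$ is Lipschitz. By \eqref{3.1} with $f=1$ and $g=0$, there is $N_0=N_0(p)$ such that
\[
\int_{-\pi}^{\pi}V(e^{i\theta})\,d\theta=m-2\pi H[\phi_N](0)\geq m/2\qquad\text{for }N\geq N_0,
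\]
which is $(c)$. The function $F(re^{i\theta})=r^N\phi(N\theta)$ is a Lipschitz extension of $\phi_N$ with $|\nabla F|\leq cNr^{N-1}$, where $c=c(p)$. By Lemma \ref{lem2.1} $(b)$,
\[
\int_D|\nabla V|^p\,dxdy\leq\frac{2\pi c^pN^p}{(N-1)p+2}\leq2\pi c^pN^{p-1}.
\]
This is $(b)$, and Theorem \ref{thmA} is proved.\qed

\section{Proof of Theorem \ref{thmB}}
\label{sec4}

\subsection{A lemma on products}
By iterating Lemma \ref{lem3.1} we can push boundary values to $+\infty$ almost everywhere, while hardly changing the solution on a given compact set. Part $(c)$ below is needed only for Theorem \ref{thmC}.

\begin{lemma}
\label{lem4.1}
There is an integer $\kappa=\kappa(p)$ with the following property. Given $g\in C(\partial D)$, $\ep>0$, and $0<\rho<1$, there are continuous functions $0\leq h_1\leq h_2\leq\cdots$ on $\partial D$ such that
\begin{itemize}
\item[$(a)$] $H[g+h_n]\leq H[g]+\ep$ on $\{|z|\leq\rho\}$ for all $n$;
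\item[$(b)$] the set $E=\{\xi\in\partial D:h_n(\xi)\to\infty\}$ has full Lebesgue measure;
\item[$(c)$] the rotated sets $E_k=e^{-2\pi ik/\kappa}E$, $1\leq k\leq\kappa$, cover $\partial D$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem3.1} remains true if $\phi$ is multiplied by a small positive constant, since the constant can be absorbed in $f$. Now $\phi$ has positive mean, and $(1+s)^{-1}\leq1-s+2s^2$ for $|s|\leq1/2$. So we may assume that $|\phi|\leq1/2$ and that, for some number $q$,
\begin{equation}
\label{4.1}
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dx}{1+\phi(x)}<q<1 .
\end{equation}
As $\log(1+\phi)\geq1-(1+\phi)^{-1}$, the function $\log(1+\phi)$ also has positive mean. By uniform convergence of Riemann sums we can fix $\kappa$ with
\begin{equation}
\label{4.2}
\prod_{k=1}^{\kappa}\big(1+\phi(x+2\pi k/\kappa)\big)\geq2\qquad\text{for all }x\in\R .
\end{equation}

For positive integers $N_n\equiv1\pmod\kappa$, to be chosen, define positive continuous functions on $\partial D$ by
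\[
P_0=1,\qquad P_n=P_{n-1}(1+\phi_{N_n}),\qquad S_n=\max_{0\leq j\leq n}\sqrt{P_j},\qquad Z_n=S_n+\frac{P_n}{S_n}.
\]
Then
\begin{equation}
\label{4.3}
Z_n\leq S_{n-1}+\frac{P_n}{S_{n-1}}=Z_{n-1}+\frac{P_{n-1}}{S_{n-1}}\,\phi_{N_n}.
\end{equation}
Indeed, where $S_n=S_{n-1}$ there is equality. Elsewhere $Z_n=2\sqrt{P_n}$, and \eqref{4.3} is the inequality of arithmetic and geometric means.

Let $\delta=\ep/3$. We choose $N_1,N_2,\dots$ in turn so that
\begin{equation}
\label{4.4}
\max_{|z|\leq\rho}\big(H[g+\delta Z_n]-H[g]\big)<\ep\qquad\text{and}\qquad\int_{-\pi}^{\pi}\frac{d\theta}{P_n(e^{i\theta})}\leq2\pi q^n .
\end{equation}
Both inequalities hold for $n=0$, since $Z_0=2$. If they hold for $n-1$, then they hold for $n$ as soon as $N_n$ is large enough. For the first, use \eqref{4.3} and apply Lemma \ref{lem3.1} with $f=\delta P_{n-1}/S_{n-1}$ and with $g+\delta Z_{n-1}$ in place of $g$. For the second, use \eqref{4.1} and the elementary fact that, for continuous $2\pi$ periodic $F$ and $G$, the mean of $F(\theta)G(N\theta)$ tends to the product of the means of $F$ and $G$.

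Put $h_n=\delta S_n$. Since $S_n\leq Z_n$, \eqref{4.4} gives $(a)$. It also shows that $\sum 1/P_n$ is integrable, so $P_n\to\infty$ almost everywhere. As $E$ is the set where $(P_n)$ is unbounded, $(b)$ follows. Finally, \eqref{4.2} and $N_j\equiv1\pmod\kappa$ give
\[
\prod_{k=1}^{\kappa}P_n(e^{2\pi ik/\kappa}\xi)\geq2^n\qquad\text{for all }\xi\in\partial D\text{ and all }n .
\]
So for each $\xi$ one of the $\kappa$ factors is unbounded in $n$, which is $(c)$.
\end{proof}

\subsection{Construction of the examples}
To get $v$, apply Lemma \ref{lem4.1} with $g=0$ and $\ep=\rho=1/2$. The functions $v_n=H[\max(1-h_n,0)]$ decrease to a $p$-harmonic function $v$ in $D$ with $0\leq v\leq1$. We have $v_n(0)\geq1-H[h_n](0)\geq1/2$, so $v>0$ by Lemma \ref{lem2.1} $(c)$. If $\xi\in E$, then $v_n(\xi)=0$ for some $n$. Since $0\leq v\leq v_n$, it follows that $v(z)\to0$ as $z\to\xi$. This holds for almost every $\xi$.

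To get $u$, we first note a consequence of Lemma \ref{lem4.1}. Let $g:\partial D\to[0,1]$ be continuous, and let $s\in\{0,1\}$, $\ep>0$, and $0<\rho<1$. Then there is a continuous $\tilde g:\partial D\to[0,1]$ with
\begin{equation}
\label{4.5}
\big|H[\tilde g]-H[g]\big|\leq\ep\ \text{ on }\{|z|\leq\rho\},\qquad\tilde g=s\ \text{ off a set of measure less than }\ep .
\end{equation}
For $s=1$ take $\tilde g=\min(g+h_n,1)$ with $n$ large, and use $g\leq\tilde g\leq g+h_n$. For $s=0$ apply the case $s=1$ to $1-g$ and subtract the result from $1$.

Let $s_j=1$ for odd $j$ and $s_j=0$ for even $j$. Start with $g_0=0$ and $\rho_0=1/2$. Given $g_{j-1}$ and $\rho_{j-1}$, let $g_j$ be the function $\tilde g$ in \eqref{4.5} for $g=g_{j-1}$, $s=s_j$, $\ep=2^{-j}$, and $\rho=\rho_{j-1}$. Then choose $\rho_j$ with $(1+\rho_{j-1})/2<\rho_j<1$ so that
\[
\big|H[g_j](\rho_j\xi)-g_j(\xi)\big|\leq2^{-j}\qquad\text{for all }\xi\in\partial D .
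\]
By \eqref{4.5}, $H[g_j]$ converges locally uniformly in $D$ to a $p$-harmonic function $u$ with $0\leq u\leq1$, and $|u-H[g_j]|\leq2^{-j}$ on $\{|z|\leq\rho_j\}$. Hence
\[
|u(\rho_j\xi)-g_j(\xi)|\leq2^{1-j}\qquad\text{for all }\xi\in\partial D .
\]
By the Borel--Cantelli lemma, almost every $\xi$ satisfies $g_j(\xi)=s_j$ for all large $j$. For such $\xi$, the function $r\mapsto u(r\xi)$ has lower limit $0$ and upper limit $1$ as $r\to1$. This proves Theorem \ref{thmB}.\qed

\section{Proof of Theorem \ref{thmC}}
\label{sec5}
Apply Lemma \ref{lem4.1} once more with $g=0$ and $\ep=\rho=1/2$. The sets $E_1,\dots,E_\kappa$ have full measure and cover $\partial D$. They are rotations of $E$, so it remains to show that $\omega_p(0,E)=0$ and $\omega_p(0,\partial D\setminus E)=1$.

The functions $H[h_n]$ increase and are at most $1/2$ at the origin. By Lemma \ref{lem2.1} $(d)$ their limit $G\geq0$ is $p$-harmonic in $D$. Since $G\geq H[h_n]$ for every $n$,
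\begin{equation}
\label{5.1}
\lim_{z\to\xi}G(z)=+\infty\qquad\text{for every }\xi\in E .
\end{equation}
Thus for each $\eta>0$ the function $\eta G$ is admissible in the definition of $\omega_p(0,E)$, and so $\omega_p(0,E)=0$.

Now let $\psi$ be admissible for $\omega_p(0,\partial D\setminus E)$. At a point of $E$ we have $1-\eta G\to-\infty$ by \eqref{5.1}, while $\psi\geq0$. At any other point of $\partial D$ we have $\limsup(1-\eta G)\leq1\leq\liminf\psi$. By comparison, $\psi(0)\geq1-\eta G(0)$ for every $\eta>0$, so $\psi(0)\geq1$. The constant $1$ is admissible, and hence $\omega_p(0,\partial D\setminus E)=1$. This proves Theorem \ref{thmC}.\qed

\section{Closing Remarks}
\label{sec6}
The hypothesis $p\neq2$ enters only through Lemma \ref{lem2.2}, which lets the exponent $\la$ move away from the exponent $1$ of the Poisson kernel. By \eqref{3.3} the mass of a bump then tends to $0$ or to $\infty$ with its width, while the constant $\tau$ stays fixed. This is why the crude bound $\sigma<1$ in Lemma \ref{lem2.3} is enough.

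In \cite[section 6]{ALV1} it is asked whether Theorem \ref{thmB} holds in the unit ball of $\R^n$, $n\geq3$. The proof of Lemma \ref{lem3.1} does not use any rotational symmetry of the solution. It uses that the centers of the bumps are separated and dense at scale $1/N$. Since \cite{LMTW} provides analogues of $K$ in every dimension, it seems reasonable to approach the question by placing bumps on a net in the sphere. We have not carried this out here.

\end{document}
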